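\documentclass[preprint,nofootinbib,tightenlines,fleqn]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ps}{\rlap{/}{p}}

\begin{document}
\title{Meson loops to all orders and the critical density of the
instanton vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the meson-loop contributions to the dynamical quark mass and the
quark condensate of the two-flavor instanton vacuum to all orders, in
the limit $N_c\to\infty$ at fixed instanton density $n$. The model is
exactly solvable in this limit, for unequal current quark masses as
well. In the chiral limit the condensate is its mean-field value times
$\sqrt{1-n_c/n}$ for $n>n_c$, and it vanishes for $n\le n_c$. The known
one-loop correction goes over into the first term in the expansion of
this square root. The dipole form factor gives
$n_c\simeq0.0052\,\rho^{-4}$, where $\rho$ is the instanton size. We
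also derive the ${\cal O}(1/N_c)$ shift of $n_c$, which is a
two-meson-loop effect, and prove a bound on the scalar vacuum field that
holds at $N_c=3$ without any expansion.
\end{abstract}
\maketitle

{\bf 1.} Spontaneous chiral-symmetry breaking (S$\chi$SB) governs the
physics of light hadrons, and its strength is measured by the quark
condensate. The instanton liquid explains it in terms of two parameters,
the instanton size $\rho\simeq1/3$ fm and the density
$n=R^{-4}\simeq1\,{\rm fm}^{-4}$~\cite{Shuryak82,DP86,SS98}. The usual
analytic treatment is a mean-field approximation, justified by counting
$n={\cal O}(N_c)$~\cite{DPW96,Schafer02}. It gives a condensate at every
density, and it remains the basis of current
applications~\cite{LCK26}.

Kim, Musakhanov and Siddikov~\cite{KMS} calculated the one-meson-loop
(ML) correction for two flavors. They found that it lowers the dynamical
quark mass $M$ by $66\,\%$ and the condensate by about one half, and
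they called for a revision of the $1/N_c$ expansion. Goeke, Musakhanov
and Siddikov added the tensor interaction and the width of the size
distribution~\cite{GMS07}, and later isospin breaking~\cite{GMS10}. They
traced the large correction to one term in the equation for the coupling
constant, and solved the one-loop equations numerically without
iteration. To our knowledge the higher loops have not been calculated,
so that neither the iterated nor the uniterated solution has been under
control. Meson loops in Nambu--Jona-Lasinio models have been studied at
the same order~\cite{Nikolov,PlantBirse}, and their ability to restore
chiral symmetry has been debated~\cite{Kleinert,Oertel}.

A different line of work suggests what the higher loops should do.
Shuryak~\cite{Shuryak87} found in simulations of simplified ensembles
that a ``polymer'' phase with a condensate gives way to a ``molecular''
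phase without one when the density is lowered. Ilgenfritz and
Shuryak~\cite{IS89} compared the two phases in a mean-field
approximation.

In the present work we solve the model of Ref.~\cite{KMS} in a limit in
which no order of the ML expansion is suppressed: $N_c\to\infty$ at
fixed $n\rho^4$. Since $(M\rho)^2\propto n\rho^4/N_c$ in a dilute medium,
this limit retains the leading term in $M\rho$ from every loop order.
The polymer picture then becomes exact, and the transition has the
mathematical form of condensation in the ideal Bose gas or the spherical
model~\cite{Feynman,BerlinKac}. As in Ref.~\cite{KMS}, the instantons
have a single size and interact only through the quarks.

\vspace{0.5cm}
{\bf 2.} We work on a torus of volume $V$ with antiperiodic quarks, and
write $\int_p$ for $V^{-1}\sum_p\to\int d^4p/(2\pi)^4$. The free
propagator is $S_0=(m_f-i\ps)/(p^2+m_f^2)$, with $m_f>0$ and $f=u,d$.
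Let $\Psi(p)=F(p)\psi(p)$, where the zero-mode form factor $F$ is real
and bounded, has $F(0)=1$, and falls at least as $p^{-2}$. Define
\begin{equation}
J^\pm_{fg}=-\bar\Psi_f\frac{1\pm\gamma_5}{2}\Psi_g,\qquad
J^{\pm a}_{fg}=-\bar\Psi_f\frac{1\pm\gamma_5}{2}s^a\Psi_g ,
\end{equation}
where the Pauli matrices $s^a$ act on the two spin components of a given
chirality. For $N_+=N_-=nV/2$ instantons and anti-instantons, the
partition function of Refs.~\cite{KMS,GMS07} is, up to a
mass-independent factor,
\begin{equation}
Z_{N_+N_-}=\big\langle Y_+^{N_+}Y_-^{N_-}\big\rangle_0,\qquad
Y_\pm=\int d^4x\left[\det J^\pm-\frac{1}{2N_c-1}\sum_a\det J^{\pm a}\right].
\label{Z}
\end{equation}
Here $\langle\cdots\rangle_0$ is the normalized free-quark average, the
determinants are in flavor space, and the second term is the tensor
interaction.

We shall also need $Y_\pm$ before the average over the color orientation
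$U$. Let $e_{\alpha i}=\sqrt{N_c}\,U_{\alpha i}$, $i=1,2$, be regarded
as a color spinor of definite chirality, and put
$\theta_f=-(\bar\Psi_fe)(e^\dagger\Psi_f)$. The Haar measure gives
$\int dU\,\theta_f=J^\pm_{ff}$ and
\begin{equation}
\int dU\,e_{\alpha i}\bar e_{\beta j}e_{\gamma k}\bar e_{\delta l}
=\frac{N_c^2}{N_c^2-1}\left[
\delta_{\alpha\beta}\delta_{\gamma\delta}
\Big(\delta_{ij}\delta_{kl}-\frac{\delta_{il}\delta_{kj}}{N_c}\Big)
+(\beta j\leftrightarrow\delta l)\right].
\label{Haar}
\end{equation}
Using $2\delta_{il}\delta_{kj}=\delta_{ij}\delta_{kl}+s^a_{ij}s^a_{kl}$,
we recover
\begin{equation}
Y_\pm=\frac1c\int d^4x\,dU\,\theta_u\theta_d,\qquad
c=\frac{N_c(2N_c-1)}{2(N_c^2-1)} .
\label{orient}
\end{equation}

The solution will be expressed through
\begin{equation}
v_\mu(p)=\frac{p_\mu F^2(p)}{p^2},\quad
K_1=\int_p\frac{F^2}{p^2},\quad K_2=\int_p\frac{F^4}{p^2},\quad
a(q)=\frac1{K_2}\int_p v(p)\cdot v(p+q).
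\end{equation}
The function $a(q)$ is the Fourier transform of the probability density
$W(x)=|v(x)|^2/K_2$, which is bounded because $v(p)$ is integrable.
Hence $a(0)=1$, $|a(q)|<1$ for $q\ne0$, and $\int_qa^2<\infty$. In
infinite volume $a(q)\to0$ at large $q$, and $1-a(q)$ is bounded below
by a positive multiple of $q^2$ at small $q$.

Now we introduce
\begin{equation}
j^\pm=\frac{J^\pm}{\sqrt{2N_cK_2}},\qquad
\hat m_f=\frac{K_1}{K_2}\,m_f,\qquad
\mu_f=\sqrt{2N_cK_2}\;\hat m_f ,
\end{equation}
and let $N_c\to\infty$ with $N_\pm$, $V$ and $\mu_f$ fixed. The current
masses thus scale as $N_c^{-1/2}$, as will the dynamical ones.
Afterwards we take $V\to\infty$, and the chiral limit last.

A connected free average of $k$ color-singlet bilinears is a sum of
single quark loops, each proportional to $N_c$. The loops are bounded
uniformly in positions and masses, since $\int_pF^2/|p|<\infty$. The
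$k$-th cumulant of the $j$'s is therefore ${\cal O}(N_c^{1-k/2})$, and
it vanishes in the limit for $k\ge3$. The first two cumulants become
\begin{equation}
\langle j^\pm_{fg}\rangle_0\to\mu_f\delta_{fg},\quad
\langle j^+_{fg}(x)j^-_{g'f'}(y)\rangle_{0,c}
\to\delta_{ff'}\delta_{gg'}W(x-y),\quad
\langle j^\pm j^\pm\rangle_{0,c}={\cal O}(m^2)\to0 .
\label{Wick}
\end{equation}
The rescaled tensor bilinears also have bounded cumulants, so that the
coefficient $1/(2N_c-1)$ removes them. The moment in Eq.~(\ref{Z}) is a
finite polynomial in the cumulants, integrated over a compact domain,
and the limit may be taken term by term. Consequently
$(2N_cK_2)^{-N_+-N_-}Z_{N_+N_-}$ tends to the Wick average
\begin{equation}
\widehat Z_{N_+N_-}=\Big\langle\prod_\pm
\Big[\int d^4x\,\det(\mu+\phi^\pm)\Big]^{N_\pm}\Big\rangle ,
\label{Zhat}
\end{equation}
where $\mu={\rm diag}(\mu_u,\mu_d)$ and the fields $\phi^\pm$ have zero
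mean and the contractions (\ref{Wick}). The same argument applies to the
derivatives with respect to $\mu_f$.

\vspace{0.5cm}
{\bf 3.} We proceed to sum all the contractions in Eq.~(\ref{Zhat}). For
two flavors the vertex is at most quadratic in the field:
\begin{equation}
\det(\mu+\phi)=\mu_u\mu_d+\mu_u\phi_{dd}+\mu_d\phi_{uu}
+\phi_{uu}\phi_{dd}-\phi_{ud}\phi_{du}.
\end{equation}
Every connected diagram is therefore an open chain or a closed ring, in
which instantons and anti-instantons alternate. Let us give them
fugacities $z_+$ and $z_-$.

Only the flavor-diagonal fields occur in a chain, and the flavor
alternates from link to link. Each link contributes $a(0)=1$. Per unit
volume, chains of $2\ell+1$ sites have total weight
$(z_++z_-)(z_+z_-)^\ell\mu_u\mu_d$, and chains of $2\ell$ sites have
total weight $(z_+z_-)^\ell(\mu_u^2+\mu_d^2)$. A ring of $2\ell$ sites
is built either from $\phi_{uu}\phi_{dd}$ or from $-\phi_{ud}\phi_{du}$.
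The number of sites being even, each choice gives
$\ell^{-1}(z_+z_-)^\ell\int_qa^{2\ell}$. All these weights are positive,
and for $z_+z_-<1$ their sum is
\begin{align}
P(z_+,z_-)&\equiv\frac1V\ln\sum_{N_\pm}
\frac{z_+^{N_+}z_-^{N_-}}{N_+!\,N_-!}\,\widehat Z_{N_+N_-}\nonumber\\
&=\frac{(z_++z_-)\mu_u\mu_d+z_+z_-(\mu_u^2+\mu_d^2)}{1-z_+z_-}
-2\int_q\ln\left[1-z_+z_-a^2(q)\right].
\label{P}
\end{align}
For $z_\pm=z$ the last term is the loop of four fields $(\sigma,\bm\pi)$
with kernel $1-za$ and four fields $(\eta,\bm\sigma)$ with kernel
$1+za$. The limit $V\to\infty$ of the ring series follows by dominated
convergence, since $|a|\le1$.

We must return to fixed $N_\pm$. Write $P(z)=P(z,z)$. The function
$zP'(z)$ increases from $0$ to $\infty$ on $0<z<1$, so that
\begin{equation}
zP'(z)=n
\label{fug}
\end{equation}
has exactly one solution. At this $z$ we extract the coefficient of
$z_+^{N_+}z_-^{N_-}$ from $e^{VP}$ by integrating over the phases of
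$z_\pm$. The weights are positive and include the two one-site chains.
Hence ${\rm Re}\,P$ has a unique, nondegenerate maximum at zero phases,
and by Eq.~(\ref{fug}) the integrand is stationary there. The
saddle-point method gives
\begin{equation}
\frac{\widehat Z_{N_+N_-}}{N_+!\,N_-!}
=\frac{C+o(1)}{V}\,e^{V[P(z)-n\ln z]},\qquad C>0 ,
\label{canon}
\end{equation}
where $P$ and $z$ are taken at volume $V$, and $C$ is unchanged when
$N_+$ is shifted by one. Moreover, $\widehat Z$ is a polynomial in the
$\mu_f$ with nonnegative coefficients, so that $\ln\widehat Z$ is convex
in $\ln\mu_f$. The derivatives then converge as well:
$V^{-1}\partial\ln\widehat Z/\partial\mu_f\to\partial P/\partial\mu_f$,
taken at fixed $z$.

To identify the dynamical mass, let the current mass depend on momentum.
It enters Eq.~(\ref{Zhat}) only through
$\mu_f=\sqrt{2N_c/K_2}\int_pm_f(p)F^2/p^2$. Differentiation with respect
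to $m_f(p)$ shows that the scalar part of the full quark propagator is
$[m_f+M_fF^2(p)]/p^2$ at order $N_c^{-1/2}$, with
$2\sqrt{2N_cK_2}\,M_f=\partial P/\partial\mu_f$. Equations (\ref{P}) and
(\ref{fug}) now give the exact solution:
\begin{gather}
M_u=\frac{z(\hat m_d+z\hat m_u)}{1-z^2},\qquad
M_d=\frac{z(\hat m_u+z\hat m_d)}{1-z^2},
\label{Mf}\\
n=\frac{4N_cK_2M_uM_d}{z}+n_r(z),\qquad
n_r(z)=4\int_q\frac{z^2a^2(q)}{1-z^2a^2(q)} .
\label{eos}
\end{gather}
The two terms in $n$ count the pseudoparticles in chains and in rings.
For equal masses $z=M/(M+\hat m)$, and a single gap equation remains:
\begin{equation}
n=4N_cK_2\,M(M+\hat m)
+4\int_q\frac{M^2a^2(q)}{(M+\hat m)^2-M^2a^2(q)} .
\label{gap}
\end{equation}
Its first term is the dilute limit of the mean-field gap equation. The
second term accounts for the meson loops of all orders.

For equal masses we can also find the vacuum field $\sigma$ of
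Ref.~\cite{KMS}. Bosonization of $\lambda(\det J^++\det J^-)$ gives
\begin{equation}
\sigma=2\sqrt\lambda\,\langle J^+_{uu}\rangle,\qquad
\lambda=\frac{N_++1}{\langle Y_+\rangle}
=\frac{(N_++1)Z_{N_+N_-}}{Z_{N_++1,N_-}},
\label{sigdef}
\end{equation}
where the second relation is the saddle-point condition for the coupling
in finite-volume form. The mean-field value is $\sigma_0^2=2n$.
Equation (\ref{canon}) implies $2N_cK_2\lambda\to z$, while the
propagator gives $\langle J^+_{uu}\rangle=2N_cK_2(M+\hat m)$. Thus
\begin{equation}
\sigma^2/\sigma_0^2=1-n_r(z)/n .
\label{sig}
\end{equation}

\vspace{0.5cm}
{\bf 4.} We turn to the quark condensate. With the free-quark part
subtracted as in Ref.~\cite{KMS}, it is
\begin{equation}
\Sigma_f\equiv-\langle\bar\psi_f\psi_f\rangle
=\frac1V\frac{\partial\ln Z}{\partial m_f}=4N_cK_1M_f .
\label{cond}
\end{equation}
The rings can hold only a finite density of pseudoparticles. Indeed,
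$n_r(z)$ increases to
\begin{equation}
n_c=4\int\frac{d^4q}{(2\pi)^4}\,\frac{a^2(q)}{1-a^2(q)}
\label{nc}
\end{equation}
as $z\to1$, and this integral converges by the properties of $a(q)$
listed above.

Let $m_u,m_d\to0$. If $n<n_c$, then $n_r(z)<n$ keeps $z$ away from $1$,
and the $M_f$ vanish linearly with the current masses. If $n\ge n_c$,
then $z\to1$, for otherwise the first term of Eq.~(\ref{eos}) would
vanish while the second stayed below $n_c$. By Eq.~(\ref{Mf}),
$M_u-M_d\to0$, and Eq.~(\ref{eos}) becomes $n=4N_cK_2M^2+n_c$. In terms
of the mean-field values $M_0=\sqrt{n/(4N_cK_2)}$ and
$\Sigma_0=4N_cK_1M_0$, we arrive at our main result:
\begin{equation}
\frac{\Sigma}{\Sigma_0}=\frac{M}{M_0}=\frac{\sigma}{\sigma_0}=
\begin{cases}\sqrt{1-n_c/n}\,,& n>n_c,\\[2pt] 0\,,& n\le n_c.\end{cases}
\label{main}
\end{equation}
The pseudoparticles in excess of $n_c$ join chains whose length diverges
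in the chiral limit, and only these produce S$\chi$SB.

With the usual counting $n={\cal O}(N_c)$, the successive terms of
\begin{equation}
\frac{\Sigma}{\Sigma_0}=1-\frac12\,\frac{n_c}{n}
-\frac18\Big(\frac{n_c}{n}\Big)^2-\frac1{16}\Big(\frac{n_c}{n}\Big)^3-\cdots
\label{series}
\end{equation}
are those of one, two, three and more meson loops. They are all
negative, and the series converges precisely for $n\ge n_c$. Its
parameter $n_c/n$ contains no factor $1/N_c$ once $R$ and $\rho$ are
given. This explains how a nominal $1/N_c$ correction can be large.

Let us check the first term against Ref.~\cite{KMS}. At $m=0$ put
$Q(p)=MF^2/(\ps+iMF^2)$ and
\begin{equation}
V_{ki}(q)=\tr\int_pQ^{k-1}(p)\,\Gamma_i\,Q(p+q)\,\Gamma_i,\qquad
\Gamma_i=(1,\,i\gamma_5\bm\tau,\,i\bm\tau,\,\gamma_5),
\label{Vk}
\end{equation}
with the trace over spin, color and flavor. The one-loop shift $M_1$
found there obeys
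\begin{equation}
\frac{M_1}{M_0}\Big[2n+\tr\int_pQ^2\Big]
=\sum_i\int_q\frac{iV_{3i}-V_{2i}}{2n-V_{2i}},
\end{equation}
with $Q$ evaluated at $M_0$. For $M_0\rho\to0$ the bracket tends to
$4n$, and $V_{3i}/n={\cal O}(M_0^2)$ drops out. Furthermore,
$V_{2i}\to2na$ in the first four channels and $V_{2i}\to-2na$ in the
other four. This gives $M_1/M_0\to-n_c/2n$, in agreement with
Eq.~(\ref{series}).

Isospin breaking follows from the same solution. Equations (\ref{Mf})
and (\ref{cond}) give
\begin{equation}
\Sigma_u-\Sigma_d=4N_c\frac{K_1^2}{K_2}\,\frac{z}{1+z}\,(m_d-m_u).
\end{equation}
Near the chiral limit of the broken phase $z\to1$, and this difference
is not renormalized by the meson loops. The relative asymmetry
$(\Sigma_u-\Sigma_d)/\Sigma_u$ is therefore enhanced over its mean-field
value by the factor $(1-n_c/n)^{-1/2}$.

To evaluate $n_c$, we use the dipole form factor
$F=\Lambda^2/(\Lambda^2+p^2)$ with $\Lambda^2=2/\rho^2$ at all momenta.
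Then $K_1=3K_2=\Lambda^2/16\pi^2$. With
$G(p)=F^2/p^2=p^{-2}-(p^2+\Lambda^2)^{-1}-\Lambda^2(p^2+\Lambda^2)^{-2}$,
we have
\begin{equation}
K_2\,a(q)=\int_p\Big[F^2(p)-\frac{q^2}{2}G(p)\Big]G(p+q).
\end{equation}
These are elementary one-loop integrals. For $t=q^2/\Lambda^2$ they give
\begin{align}
\frac a3={}&\Big(\frac1t-t\Big)\ln(1+t)+\frac t2\ln t
+\frac{t+2}{t(t+4)}\nonumber\\
&+\Big[\frac{t(t+2)}2-2-\frac4{t(t+4)}\Big]
\frac{2\,{\rm arsinh}(\sqrt t/2)}{\sqrt{t(t+4)}} ,
\end{align}
which behaves as $a=1+\frac32t\ln t+\frac15t+{\cal O}(t^2)$ at small
$t$. Equation (\ref{nc}) reads $n_c\rho^4=\pi^{-2}\int g\,d\ln t$ with
$g=t^2a^2/(1-a^2)$. The integral can be done by hand from the following
values:
\begin{center}
\begin{tabular}{c|cccccccccc}
$\log_2t$&$-7$&$-6$&$-5$&$-4$&$-3$&$-2$&$-1$&$0$&$1$&$2$\\ \hline
$a$&.9446&.9053&.8423&.7468&.6127&.4447&.2674&.1214&.0366&.0056\\
$10^3g$&0.51&1.11&2.39&4.93&9.39&15.41&19.25&14.96&5.35&0.50
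\end{tabular}
\end{center}
The remaining nodes add about $0.5$ to the sum of the last row. The
trapezoidal rule gives $\int g\,d\ln t\simeq0.0515$, and doubling the
step changes this by less than $1\,\%$. Hence
\begin{equation}
n_c\simeq0.0052\,\rho^{-4},\qquad R_c=n_c^{-1/4}\simeq3.7\,\rho .
\end{equation}
The standard value $R=3\rho$ corresponds to $n_c/n\simeq0.42$ and
$\Sigma/\Sigma_0\simeq0.76$. At $R=3.5\rho$ the ratio has dropped to
$0.47$, while the one-loop term gives $0.61$. At $R_c$ the one-loop term
still leaves one half of a condensate that has in fact disappeared.

\vspace{0.5cm}
{\bf 5.} Next we derive the first correction in $1/N_c$ at fixed
density. In this section we take $V\to\infty$ first and use ordinary
formal perturbation theory, for which we claim no bound on the
remainder. We put $m=0$ and approach the transition from the symmetric
side.

The factor $\exp(z\int\det j^\pm)$ is a Gaussian average over mass
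fields $\chi^\pm$ with
$\langle\chi_{fg}(x)\chi_{f'g'}(y)\rangle
=z\,\epsilon_{ff'}\epsilon_{gg'}\delta(x-y)$. Integration over the
quarks puts
\begin{equation}
N_c\,\Tr\ln\left(1+\frac{\chi^+h\,\chi^-h^\dagger}{2N_cK_2}\right),\qquad
h(p)=v_4(p)+i\bm s\cdot\bm v(p),
\label{trln}
\end{equation}
into the exponent. The first term of the logarithm reproduces the rings
of Eq.~(\ref{P}) and dresses the propagators:
\begin{align}
\langle\chi^\pm_{fg}\chi^\pm_{f'g'}\rangle
&=\epsilon_{ff'}\epsilon_{gg'}D_o, &
D_o&=\frac{z}{1-z^2a^2},\nonumber\\
\langle\chi^+_{fg}\chi^-_{f'g'}\rangle
&=\delta_{fg'}\delta_{gf'}D_e, &
D_e&=\frac{z^2a}{1-z^2a^2}.
\end{align}
The combinations $D_\pm=D_o\pm D_e=z/(1\mp za)$ belong to the two meson
quartets.

The second term is $-\Tr(\chi^+h\chi^-h^\dagger)^2/(8N_cK_2^2)$, and it
is the only correction of order $1/N_c$. Higher terms of the logarithm
carry more powers of $1/N_c$. A ring with a single tensor vertex
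vanishes, because the two-leg quark loop does not mix scalar and tensor
bilinears. The quartic vertex has two contractions of neighboring
fields, each with flavor factor $8$, and one crossed contraction with
flavor factor $-4$. They add $P_2/N_c$ to $P(z)$, where
\begin{gather}
P_2=-\frac4{K_2^2}\int_p\beta^2(p)
+\frac1{2K_2^2}\int_q\int_kD_o(q)D_o(k)\,T(q,k),
\label{P2}\\
\beta(p)=\int_kD_e(k)\,v(p)\cdot v(p+k),\nonumber\\
T(q,k)=\int_p\tr_{\rm spin}
\big[h(p)h^\dagger(p+q)h(p+q+k)h^\dagger(p+k)\big].\nonumber
\end{gather}
As a check, $\int_kT=2K_2^2a^2(q)$, so that the weight of a single
molecule becomes $2z^2(1+1/2N_c)\int_qa^2$. This agrees to the present
order with the exact weight $2z^2c^{-1}\int_qa^2$, which follows from
Eqs.~(\ref{Haar}) and (\ref{orient}).

Writing $\delta P_2=2\sum_\pm\int_q\Pi_\pm\,\delta D_\pm$, we obtain the
meson self-energies
\begin{equation}
\Pi_\pm(q)=\frac1{4K_2^2}\int_kD_o(k)\,T(q,k)
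\mp\frac2{K_2^2}\int_p\beta(p)\,v(p)\cdot v(p+q).
\end{equation}
The inverse pion propagator is $z^{-1}-a(q)-\Pi_+(q)/N_c$. The pion
therefore becomes massless at $z_c=1-\Pi_+(0)/N_c$. We evaluate
$n=n_r(z)+zP_2'(z)/N_c$ at $z_c$, using $\partial_zD_\pm=D_\pm^2/z^2$.
The critical density is then $n_c+n_c^{(1)}/N_c$, with
\begin{equation}
n_c^{(1)}=2\int_q\left\{\frac{\Pi_+(q)-a(q)\Pi_+(0)}{[1-a(q)]^2}
+\frac{\Pi_-(q)+a(q)\Pi_+(0)}{[1+a(q)]^2}\right\}_{z=1}.
\label{nc1}
\end{equation}
This integral is finite. The functions $\Pi_\pm$ are bounded and
integrable, since $v(p)$ is integrable and has only a $1/|p|$
singularity, while the $D$'s have at most a $1/k^2$ singularity. The
factor $(1-a)^{-2}$ is integrable at the origin, because the $x^{-6}$
tail of $W$ gives $1-a\sim q^2\ln(1/q)$.

We can now join the two ways of counting. In the broken phase let
$M$ be the expectation value of the mass field, as in Ref.~\cite{KMS}.
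Eliminating the coupling in favor of $M$ gives the loop expansion
$n=\nu_0(M)+\nu_1(M)+\nu_2(M)/N_c+\cdots$. Here $\nu_0\propto N_c$, and
$\nu_1$ and $\nu_2$ are independent of $N_c$. As $M\to0$ the vacuum
equation reduces to the condition for a massless pion used above, so
that $\nu_1(0)=n_c$ and $\nu_2(0)=n_c^{(1)}$. By chiral symmetry and
power counting, the corrections to these values are ${\cal O}(M^2)$ up
to logarithms. Thus
\begin{gather}
n=\nu_0(M)+\frac12\sum_i\int_q
\frac{V_{2i}(q)-iV_{3i}(q)}{2\nu_0(M)-V_{2i}(q)}
+\frac{n_c^{(1)}}{N_c},
\label{matched}\\
\nu_0(M)=4N_c\int_p\frac{M^2F^4}{p^2+M^2F^4},\nonumber
\end{gather}
determines $M$ with a relative error ${\cal O}(N_c^{-2})$, up to
logarithms. This holds both for $n={\cal O}(N_c)$ and for fixed
$n>n_c$, where $M^2={\cal O}(1/N_c)$. The condensate follows to the same
accuracy from the one-loop expression of Ref.~\cite{KMS}, evaluated at
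this $M$.

The first two terms of Eq.~(\ref{matched}) form the equation for the
coupling that was solved numerically in Ref.~\cite{GMS07}. Our solution
shows that this equation becomes exact as $N_c\to\infty$ at fixed
density, provided that it is not iterated. The last term is new, and it
is required at next-to-leading order in that limit.

\vspace{0.5cm}
{\bf 6.} Finally, we show that the depletion of $\sigma$ in
Eq.~(\ref{sig}) persists at $N_c=3$. We use the particle-insertion idea
of Widom~\cite{Widom}. Let $m_u=m_d$, with the mass, the density and
$N_c\ge2$ arbitrary.

Write $\theta_f=(\Phi^\dagger\psi_f)(\bar\psi_f\Phi)$, where
$\Phi(p)=F(p)\,e\exp(-ip\cdot x)$. For a given configuration of
pseudoparticles, the free average over one flavor gives
${\cal D}=\det(\Phi_I^\dagger S_0\Phi_J)$. This number is real, because
the $\Phi_I$ have definite chirality and
$\gamma_5S_0\gamma_5=S_0^\dagger$. Let ${\cal D}'$ be the same
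determinant with one more instanton at the origin. By
Eq.~(\ref{orient}),
\begin{equation}
\langle J^+_{uu}\rangle=\frac{\int{\cal D}{\cal D}'}{\int{\cal D}^2},\qquad
\langle Y_+\rangle=\frac Vc\,\frac{\int{\cal D}'^2}{\int{\cal D}^2},
\end{equation}
where the integrals run over all collective coordinates, including the
orientation of the added instanton. The Cauchy--Schwarz inequality gives
$\langle J^+_{uu}\rangle^2\le c\langle Y_+\rangle/V$. With
Eq.~(\ref{sigdef}) this is $\sigma^2\le4c(N_++1)/V$, and for
$V\to\infty$
\begin{equation}
\frac{\sigma^2}{\sigma_0^2}\le\frac{N_c(2N_c-1)}{2(N_c^2-1)}
\qquad\Big(=\frac{15}{16}\ \ \mbox{for}\ N_c=3\Big).
\label{bound}
\end{equation}
All meson loops and the tensor interaction are included. At $N_c=3$ we
have $\sigma/\sigma_0<0.969$ for every quark mass. The truncated chiral
expansion of Ref.~\cite{KMS},
$\sigma/\sigma_0=0.48-4.26\,m-4.00\,m\ln m$ with $m$ in GeV, gives
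$0.987$ at $m=120$ MeV. It therefore cannot be used at the strange quark
mass.

\vspace{0.5cm}
{\bf 7.} In the present work we solved the two-flavor instanton vacuum
for $N_c\to\infty$ at fixed density. Equations (\ref{Mf}), (\ref{eos})
and (\ref{cond}) give the dynamical masses and condensates to all orders
in the meson loops, for unequal current masses. In the chiral limit the
loops multiply the mean-field condensate by $\sqrt{1-n_c/n}$. The
parameter of the ML expansion is thus $n_c/n$, and its radius of
convergence is set by the transition to the molecular phase. Beyond this
limit we obtained the two-meson-loop shift (\ref{nc1}) of the critical
density, the matched gap equation (\ref{matched}), and the exact bound
(\ref{bound}).

The numerical values in Section 4 belong to the limiting theory. At
$N_c=3$ and the standard parameters $M_0\rho\simeq0.6$ is not small: the
one-loop shift of $\sigma/\sigma_0$ is $-0.21$ in our limit and $-0.52$
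in Ref.~\cite{KMS}. The chiral logarithm is also outside the limit,
since it requires $m_\pi\ll M$. Phenomenology should therefore start
from Eq.~(\ref{matched}). We have not solved that equation or evaluated
$n_c^{(1)}$ numerically. Gluonic interactions between the instantons are
absent from the model and would shift $n_c$. For three flavors the
vertex in Eq.~(\ref{Zhat}) is cubic, so that the chains branch and a
different summation is needed.

\end{document}
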